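\documentclass[a4paper, 12pt, oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amssymb, amsmath}
\usepackage[DIV=10]{typearea}

\newcommand{\G}{\mathcal{G}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Iso}{\operatorname{Iso}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Reconstruction from graded Steinberg algebras]{A short proof of the reconstruction theorem for graded Steinberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carlsen and Rout that a graded ample Hausdorff groupoid is determined by its graded Steinberg algebra and the diagonal, provided that enough of its isotropy group-rings have no zero-divisors and only trivial units. We transfer a diagonal-preserving isomorphism to the rings of the underlying discrete groupoids, where it sends each arrow to a multiple of an arrow. No normalisers, inverse semigroups or groupoids of germs are needed.
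\end{abstract}

\maketitle

\section{Introduction}

The Steinberg algebra $A_R(\G)$ of an ample Hausdorff groupoid $\G$ over a commutative ring $R$ consists of the locally constant, compactly supported functions $\G\to R$, multiplied by convolution (\cite{S,CFST}). Group-rings and Leavitt path algebras are examples. The functions supported on the unit space form a subalgebra $D_R(\G)$, the diagonal, and a continuous cocycle from $\G$ to a discrete group gives a grading of $A_R(\G)$.

Carlsen and Rout proved in \cite[Theorem~3.1]{CR} that, over an integral domain and under a condition on the isotropy groups, two graded groupoids $\G_1$ and $\G_2$ are isomorphic as soon as there is a graded ring-isomorphism $\phi:A_R(\G_1)\to A_R(\G_2)$ that carries one diagonal onto the other. We give a direct proof of this theorem, in which the groupoid isomorphism is read off from $\phi$ one arrow at a time.

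\subsection{Motivation and earlier proofs}

The theorem is an algebraic relative of Renault's work on Cartan subalgebras \cite{Ren}. Brown, Clark and an Huef treated $*$-isomorphisms of Leavitt path algebras in \cite{BCH}, and Ara, Bosa, Hazrat and Sims treated cocycles with topologically principal kernel in \cite{ABHS}. Building on these papers, Carlsen and Rout show that the homogeneous normalisers of $D_R(\G)$ are supported on bisections. They then assemble germs of normalisers into a topological groupoid, identify this groupoid with $\G$, and check that $\phi$ respects the construction.

Steinberg simplified and generalised their argument in \cite{S3}. He proves that the homogeneous normalisers form an inverse semigroup, and reduces the question of whether they are supported on bisections to the interior of the isotropy. He then identifies a quotient of this semigroup with the inverse semigroup of homogeneous compact open bisections, from which the graded groupoid is recovered as a groupoid of germs. His theorem allows indecomposable coefficient rings and zero-divisors in the group-rings, and has a hypothesis on only one of the groupoids.

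Cordeiro described the diagonal-preserving isomorphisms themselves, as an application of a general theorem of Banach--Stone type (\cite{Cor}). Bice and Clark derived several reconstruction theorems from a common construction with ultrafilters in semigroups of functions (\cite{BC}), and ultrafilters of normalisers are used for twisted Steinberg algebras in \cite{Twist,CNV}. The recent paper \cite{BJK} does without normalisers, but takes a semigroup that replaces them as part of the data.

\subsection{Presentation of the proof}

The model is the classical argument for group-rings (see \cite[Chapter~14]{Pas}): a group element is invertible, so its image under an isomorphism is invertible, and if all units are trivial then this image is a multiple of a group element. The obstacle to repeating this for groupoids is that a single arrow is usually not an element of $A_R(\G)$. It is, however, an element of the ring $R\G$ of finite linear combinations of arrows. Our main observation (Proposition~\ref{pro:discrete}) is that, once the unit spaces are identified, the rule
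\[
f|_{s^{-1}(x)}\longmapsto \phi(f)|_{s^{-1}(x)}
\]
defines a ring-isomorphism $\Phi:R\G_1\to R\G_2$. This requires no assumption on the isotropy. The group-ring argument then gives $\Phi(\gamma)=u(\gamma)\psi(\gamma)$ for a scalar $u(\gamma)$ and an arrow $\psi(\gamma)$ (Lemma~\ref{lem:arrow}). The map $\psi$ is multiplicative and bijective because $\Phi$ is, and it is a homeomorphism because it carries the support of $f$ onto that of $\phi(f)$. Thus we neither determine the normalisers nor build an abstract model of the groupoid.

Several ingredients come from earlier work. The unit spaces are identified by Stone duality, as in \cite{BCH,CR}. Both steps of Lemma~\ref{lem:arrow}, translating by an arrow to obtain a unit of a group-ring and passing from a dense set of points to all points, are taken from the analysis of normalisers in \cite[Section~3.1]{CR}. The free modules on the fibres $s^{-1}(x)$ are used in \cite{S} to induce representations, and they are the stalks of the regular module in the sense of \cite{S2}. Localising at points of the diagonal in order to obtain isotropy algebras is a theme of \cite{EP,DEP}. Our contribution is to join the maps on the stalks into one ring-isomorphism and to use it in place of the reconstruction machinery. The proof does not rely on any result from these papers.

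\section{Ample Hausdorff groupoids and their algebras}

In this section we fix notation and record three immediate consequences of the definitions.

\subsection{Groupoids and cocycles}

We write $\G^0$ for the unit space of a groupoid $\G$, and $s,r:\G\to\G^0$ for the source and range maps. Elements of $\G$ are called \emph{arrows}. For $x\in\G^0$ we put $\G_x=s^{-1}(x)$ and $\G_x^x=s^{-1}(x)\cap r^{-1}(x)$. A Hausdorff topological groupoid is \emph{ample} if $s$ and $r$ are local homeomorphisms and the compact open subsets of $\G^0$ form a basis for its topology. In that case $\G^0$ is clopen, each $\G_x$ is closed and discrete, and $\G$ has a basis of compact open \emph{bisections}, that is, compact open sets on which $s$ and $r$ are injective.

Throughout, $\Gamma$ is a discrete group with identity $e$. A \emph{cocycle} is a homomorphism $c:\G\to\Gamma$, and we call $c(\gamma)$ the \emph{degree} of $\gamma$.

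\subsection{Steinberg algebras and groupoid-rings}

Let $R$ be a commutative ring with identity $1\ne0$ and let $\G$ be an ample Hausdorff groupoid. The \emph{support} $\supp(f)$ of a function $f:\G\to R$ is the set where $f$ is nonzero. The functions whose support meets every $\G_x$ in a finite set form an associative $R$-algebra under the product
\[
(ff')(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)f'(\beta),
\]
the sum being finite because $\beta\in\G_{s(\gamma)}$. All our products are taken in this algebra. We use two of its subalgebras.

The \emph{Steinberg algebra} $A_R(\G)$ consists of the locally constant functions with compact support, and its \emph{diagonal} $D_R(\G)$ of those that are supported in $\G^0$. Given a continuous cocycle $c$ and $g\in\Gamma$, we let $A_R(\G)_g$ be the set of elements supported in $c^{-1}(g)$. An isomorphism $A_R(\G_1)\to A_R(\G_2)$ is \emph{diagonal-preserving} if it maps $D_R(\G_1)$ onto $D_R(\G_2)$, and \emph{graded} if it maps each $A_R(\G_1)_g$ onto $A_R(\G_2)_g$. We fix an involution on $R$, possibly the identity, and make $A_R(\G)$ a $*$-algebra by $f^*(\gamma)=f(\gamma^{-1})^*$.

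The \emph{groupoid-ring} $R\G$ consists of the functions with finite support. We identify an arrow with its indicator function, so that $\G$ is a basis of $R\G$, and the product of two arrows is their composite if they are composable and $0$ otherwise. We write $RS$ for the span of $S\subseteq\G$. Then $R\G=\bigoplus_{x\in\G^0}R\G_x$, and if $H$ is a subgroup of $\G_x^x$, then $RH$ is the usual group-ring, with identity $x$. A unit of $RH$ is \emph{trivial} if it is a scalar multiple of an element of $H$.

For $K\subseteq\G^0$, the products $f1_K$ and $1_Kf$ are the restrictions of $f$ to $s^{-1}(K)$ and $r^{-1}(K)$, extended by zero. In particular, $fx$ is the restriction of $f$ to $\G_x$. We will use the following facts.
\begin{enumerate}
\item[(A)] If $U$ is a compact open bisection and $\gamma\in U$ has source $x$, then $1_Ux=\gamma$. Hence $A_R(\G)x=R\G_x$ and $D_R(\G)x=Rx$.
\item[(B)] The supports of the elements of $A_R(\G)$ are exactly the compact open subsets of $\G$.
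\item[(C)] For $f\in A_R(\G)$, the set $s(\supp(f))$ is the smallest compact open $K\subseteq\G^0$ with $f1_K=f$.
\end{enumerate}

\section{Recovering a groupoid isomorphism from a ring-isomorphism}

The following is \cite[Theorem~3.1]{CR}.

\begin{theorem}[Carlsen--Rout]\label{thm:main}
Suppose that $R$ is a commutative integral domain with identity, that $\G_1$ and $\G_2$ are ample Hausdorff groupoids, and that $c_1:\G_1\to\Gamma$ and $c_2:\G_2\to\Gamma$ are continuous cocycles into a discrete group. Assume for $i=1,2$ that $R(c_i^{-1}(e)\cap(\G_i)_x^x)$ has no zero-divisors and only trivial units for every $x$ in a dense subset $X_i$ of $\G_i^0$. Then these three conditions are equivalent.
\begin{enumerate}
\item Some isomorphism of topological groupoids $\psi:\G_1\to\G_2$ satisfies $c_2\circ\psi=c_1$.
\item Some $*$-algebra-isomorphism $A_R(\G_1)\to A_R(\G_2)$ is graded and diagonal-preserving.
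\item Some ring-isomorphism $A_R(\G_1)\to A_R(\G_2)$ is graded and diagonal-preserving.
\end{enumerate}
\end{theorem}

The substance of the theorem is $(3)\implies(1)$. For the next three subsections we therefore fix a diagonal-preserving graded ring-isomorphism $\phi:A_R(\G_1)\to A_R(\G_2)$. We do not assume that $\phi$ is $R$-linear.

\subsection{An identification of unit spaces}

The first step is Stone duality \cite{Stone}, whose proof we recall.

\begin{lemma}\label{lem:stone}
There is a homeomorphism $h:\G_1^0\to\G_2^0$ with $\phi(1_K)=1_{h(K)}$ for every compact open $K\subseteq\G_1^0$.
\end{lemma}

\begin{proof}
The only idempotents of $R$ are $0$ and $1$, so the idempotents of $D_R(\G_i)$ are the indicator functions of the compact open subsets of $\G_i^0$. Thus $\phi(1_K)=1_{K'}$ defines a bijection $K\mapsto K'$ between these sets, and it preserves intersections and the empty set. By compactness and the Hausdorff property, assigning to a point its compact open neighbourhoods identifies $\G_i^0$ with the set of maximal nonempty families of compact open sets having the finite intersection property. Hence there is a bijection $h$ with $h(K)=K'$ for all $K$. It matches two bases, so it is a homeomorphism.
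\end{proof}

From now on we identify both unit spaces with a single space $Y$ by means of $h$. Then $\phi(1_K)=1_K$ for every compact open $K\subseteq Y$.

\subsection{An isomorphism of groupoid-rings}

We next restrict $\phi$ to the fibres of the source map.

\begin{proposition}\label{pro:discrete}
There is a ring-isomorphism $\Phi:R\G_1\to R\G_2$ such that
\begin{equation}\label{eq:Phi}
\Phi(fx)=\phi(f)x\qquad\text{for }f\in A_R(\G_1)\text{ and }x\in Y.
\end{equation}
It satisfies $\Phi(x)=x$ and $\Phi(Rx)=Rx$ for $x\in Y$. For $\gamma\in\G_1$, every arrow in $\supp(\Phi(\gamma))$ has the same source, range and degree as $\gamma$.
\end{proposition}

\begin{proof}
Since $\phi$ fixes every $1_K$, fact (C) gives $s(\supp(f))=s(\supp(\phi(f)))$. In other words, $fx=0$ if and only if $\phi(f)x=0$. By (A), formula \eqref{eq:Phi} therefore defines an additive bijection $R(\G_1)_x\to R(\G_2)_x$ for each $x\in Y$. Let $\Phi$ be the direct sum of these bijections.

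For $f\in A_R(\G_1)$ and $a\in R\G_1$ we have $\Phi(fa)=\phi(f)\Phi(a)$, because both sides are additive in $a$ and equal $\phi(f)\phi(f')y$ when $a=f'y$ with $f'\in A_R(\G_1)$ and $y\in Y$. Now let $x\in Y$. As $a$ and $\Phi(a)$ have finite supports, a small enough compact open neighbourhood $K$ of $x$ satisfies $1_Ka=xa$ and $1_K\Phi(a)=x\Phi(a)$. Then
\[
\Phi(fxa)=\Phi(f1_Ka)=\phi(f)1_K\Phi(a)=\phi(f)x\Phi(a)=\Phi(fx)\Phi(a).
\]
Every element of $R\G_1$ is a sum of elements of the form $fx$, so $\Phi$ is multiplicative.

Taking $f=1_K$ with $x\in K$ in \eqref{eq:Phi} gives $\Phi(x)=x$, and letting $f$ run through $D_R(\G_1)$ gives $\Phi(Rx)=Rx$. Finally, let $\gamma$ have source $x$, range $y$ and degree $g$. Then $\Phi(\gamma)=\Phi(y\gamma x)=y\Phi(\gamma)x$ is supported on arrows from $x$ to $y$. If $U\subseteq c_1^{-1}(g)$ is a compact open bisection containing $\gamma$, then $\Phi(\gamma)=\phi(1_U)x$, which is supported in $c_2^{-1}(g)$ because $\phi$ is graded.
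\end{proof}

\subsection{The image of an arrow}

The hypothesis on the isotropy enters only in the next lemma.

\begin{lemma}\label{lem:arrow}
For every $\gamma\in\G_1$, the support of $\Phi(\gamma)$ is a single arrow.
\end{lemma}

\begin{proof}
Let $x=s(\gamma)$ and $y=r(\gamma)$. Since $\Phi$ is injective, we can pick $\eta\in\supp(\Phi(\gamma))$.

Suppose first that $x\in X_2$. By Proposition~\ref{pro:discrete}, the elements
\[
a=\eta^{-1}\Phi(\gamma)\qquad\text{and}\qquad b=\Phi(\gamma^{-1})\eta
\]
lie in the group-ring $R(c_2^{-1}(e)\cap(\G_2)_x^x)$, and
\[
ab=\eta^{-1}\Phi(y)\eta=x,\qquad ba=\Phi(\gamma^{-1})y\Phi(\gamma)=\Phi(\gamma^{-1}y\gamma)=x.
\]
So $a$ is a unit, hence a trivial one, and $\Phi(\gamma)=\eta a$ is supported on one arrow.

Now let $x$ be arbitrary. Choose a compact open bisection $U$ containing $\gamma$, and let $S$ be the open set $\supp(\phi(1_U))$. By (A) and \eqref{eq:Phi},
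\[
\supp(\Phi(\gamma'))=S\cap(\G_2)_{s(\gamma')}\qquad\text{for all }\gamma'\in U.
\]
If $\supp(\Phi(\gamma))$ contained two arrows, they would have disjoint open neighbourhoods $V,W\subseteq S$. The open set $s(U)\cap s(V)\cap s(W)$ would contain $x$, and hence a point of $X_2$. That point is the source of some $\gamma'\in U$, and $\supp(\Phi(\gamma'))$ would meet both $V$ and $W$, contrary to the first case.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to collect the properties of the map on arrows that Lemma~\ref{lem:arrow} provides.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\implies(2)$: The map $f\mapsto f\circ\psi^{-1}$ is an $R$-linear bijection $A_R(\G_1)\to A_R(\G_2)$. It respects products, involutions, diagonals and gradings because $\psi$ respects composition, inverses, unit spaces and degrees.

$(2)\implies(3)$ is immediate.

$(3)\implies(1)$: Let $\phi$ and $\Phi$ be as above. By Lemma~\ref{lem:arrow} we can write
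\[
\Phi(\gamma)=u(\gamma)\psi(\gamma)
\]
with unique $u(\gamma)\in R\setminus\{0\}$ and $\psi(\gamma)\in\G_2$. Proposition~\ref{pro:discrete} shows that $\psi$ preserves source, range and degree, and that $\psi$ and $u$ are multiplicative on composable pairs. In particular, if $x=s(\gamma)$, then $u(\gamma^{-1})u(\gamma)=u(x)=1$, and so
\[
\Phi(R\gamma)=\Phi(\gamma)\Phi(Rx)=u(\gamma)\psi(\gamma)Rx=R\psi(\gamma).
\]
Thus the additive bijection $\Phi$ maps each summand of $R\G_1=\bigoplus_{\gamma}R\gamma$ onto a summand of $R\G_2=\bigoplus_\eta R\eta$. It follows that $\psi$ is bijective and that $\supp(\Phi(a))=\psi(\supp(a))$ for all $a\in R\G_1$. Putting $a=fx$ and taking the union over $x\in Y$, we get
\[
\supp(\phi(f))=\psi(\supp(f))\qquad\text{for all }f\in A_R(\G_1).
\]
By (B) and the surjectivity of $\phi$, both $\psi$ and $\psi^{-1}$ take compact open sets to compact open sets. These sets form bases, so $\psi$ is a homeomorphism.
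\end{proof}

\begin{remark}
For $x\in Y$, the equation $\Phi(tx)=\theta_x(t)x$ defines a ring automorphism $\theta_x$ of $R$, and \eqref{eq:Phi} becomes
\[
\phi(f)(\psi(\gamma))=u(\gamma)\,\theta_{s(\gamma)}(f(\gamma)).
\]
So the proof also gives a description of $\phi$ of the kind found by Cordeiro \cite{Cor}.
\end{remark}

\subsection{Indecomposable rings and the interior of the isotropy}

The proof made no use of $X_1$ or of the absence of zero-divisors. One further observation gives the stronger criterion that Steinberg obtains from \cite[Theorem~5.7]{S3} and his sufficient condition for the local bisection hypothesis. Let $\Iso(\G)^\circ$ denote the interior of $\{\gamma\in\G:s(\gamma)=r(\gamma)\}$; it is an open subgroupoid of $\G$.

\begin{theorem}[Steinberg]
Let $R$ be a commutative ring with identity $1\neq0$ and no idempotents other than $0$ and $1$, and let $c_1:\G_1\to\Gamma$ and $c_2:\G_2\to\Gamma$ be continuous cocycles on ample Hausdorff groupoids. Put $H_x=c_2^{-1}(e)\cap\Iso(\G_2)^\circ\cap(\G_2)_x^x$, and assume that $RH_x$ has only trivial units for every $x$ in a dense subset $X_2$ of $\G_2^0$. Then conditions \textup{(1)--(3)} of Theorem~\ref{thm:main} are equivalent.
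\end{theorem}

\begin{proof}
That $R$ is a domain was used above only to determine its idempotents. It therefore suffices to show that the elements $a$ and $b$ in the proof of Lemma~\ref{lem:arrow} are supported in $\Iso(\G_2)^\circ$. Let $U$ be a compact open bisection containing $\gamma$, and put $S=\supp(\phi(1_U))$ and $T=\supp(\phi(1_{U^{-1}}))$. By Proposition~\ref{pro:discrete}, each arrow of $S$ has the same source and range as some arrow of $U$, and likewise for $T$ and $U^{-1}$. As $U$ is a bisection, the maps $s$ and $r$ agree on $S^{-1}S$ and on $TS$. These two sets are open, being products of open sets in an ample groupoid, and they contain $\supp(a)$ and $\supp(b)$, respectively.
\end{proof}

\end{document}
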